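\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{nr}{}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\tN}{\widetilde N}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Coniveau and strong coniveau with torsion coefficients]
{On the coniveau and the strong coniveau of cohomology classes with torsion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian group with non zero torsion, for instance $\Z/p$ or $\Q/\Z$. For all $c\geq1$ and $l\geq 2c+1$ we construct a smooth projective complex variety $X$ and a class in $H^l(X,A)$ which has coniveau $\geq c$ but not strong coniveau $\geq c$. The range of degrees is optimal. We deduce that the two coniveau filtrations agree on all smooth projective varieties only if the coefficients form a $\Q$-vector space.

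We also give a second obstruction in degree three, which comes from algebraic $K$-theory, and apply it to a quadric bundle.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $X$ be a smooth projective complex variety and $A$ an abelian group. A class in $H^l(X,A)$ has coniveau $\geq c$ if it vanishes outside a closed subset of codimension $\geq c$. It has strong coniveau $\geq c$ if it is a sum of push-forwards of classes on smooth projective varieties of dimension $\leq\dim X-c$. This defines subgroups
\begin{equation}\label{incl}
\tN^cH^l(X,A)\;\subseteq\;N^cH^l(X,A).
\end{equation}
Their comparison goes back to Grothendieck \cite[\S9.7]{Gr68}, and by a theorem of Deligne \cite[Cor.~8.2.8]{De74} they are equal for $A=\Q$. Benoist and Ottem \cite{BO21} discovered that for $A=\Z$ they can differ for all $c\geq1$ and $l\geq2c+1$. Ottem and Rennemo \cite{OR24} later found such examples among Fano varieties.

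These results do not decide the question for $A=\Z/p$. The obstructions of \cite{BO21} exploit that the classes which are pushed forward have trivial Bockstein modulo $p$, and this is no longer true for coefficients in $\Z/p$. The only example with such coefficients of which we are aware is due to Kameko \cite{Ka25}. It has $p=2$, $c=1$ and $l=4$.

Here we settle the question for all coefficients and all degrees. We show in Theorem~\ref{main} that (\ref{incl}) is strict for some $X$ whenever $A$ has non zero torsion, $c\geq1$ and $l\geq2c+1$. This includes the lowest possible degree $l=3$, the odd primes, and the divisible group $\Q/\Z$. The variety $X$ is simply connected, and rational if $c\geq2$. For $A=\Z/2$ and $l=3$ it has dimension six.

Torsion free coefficients can be handled by the method of Benoist and Ottem. Putting both cases together we obtain Corollary~\ref{class}: for $c\geq1$ the inclusion (\ref{incl}) is an equality for every $X$ if and only if $l\leq2c$ or $A$ is a $\Q$-vector space.

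The use of Steenrod operations in this problem is due to Benoist and Ottem, and Milnor operations have been used for it by Yagita \cite{Ya} and Kameko. Our obstruction does not assert that some operation vanishes. It asserts that a certain product of Milnor operations takes a class of strong coniveau $\geq c$ to the reduction of a torsion class. To violate this we take a cup product of Kummer classes whose ramification locus has two disjoint parts, and apply the Mayer--Vietoris boundary. Disconnected ramification loci play a similar role in the construction of Artin and Mumford \cite{AM72}. The passage to a projective variety follows Godeaux and Serre \cite{Se58}.

In the last section we show that this obstruction does not account for the whole difference between the two filtrations. There we use the Merkurjev--Suslin theorem and the torsion in the Chow groups of quadrics found by Karpenko \cite{Kar91}.

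\section{Preliminaries on coniveau and Milnor operations}

\begin{nr}\label{notation}
{\it Notation.}
Up to Section~5 all varieties are irreducible and defined over $\C$, and (co)homology is singular (co)homology. We fix a prime $p$, write $H^*(X)$ for $H^*(X,\Z/p)$, and identify $\mu_p$ with $\Z/p$. A bar denotes reduction modulo $p$.

We denote by $\TT(X)\subseteq H^*(X)$ the set of reductions of torsion classes in $H^*(X,\Z)$. By the universal coefficient theorem these are exactly the classes which pair trivially with $H_*(X,\Z)$. The group $\TT(X)$ contains the image of the Bockstein $\beta$ and lies in its kernel. It is stable under pull-back, proper push-forward between smooth varieties, and multiplication by reductions of integral classes.
\end{nr}

\begin{nr}\label{filtr}
{\it The two filtrations.}
For $X$ smooth and projective, $\tN^cH^l(X,A)$ is generated by the classes $f_*u$, where $f\colon D\to X$ is a morphism from a smooth projective variety of dimension $\dim X-r$ with $r\geq c$, and $u\in H^{l-2r}(D,A)$. It is enough to take $r=c$, as one sees by replacing $(D,u)$ with $(D\times\PP^{r-c},u\times[\mathrm{pt}])$. Both filtrations are preserved by homomorphisms of coefficient groups.

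If $Z\subset X$ is closed of codimension $\geq c$, then $H^l_Z(X,A)$ is zero for $l<2c$. For $l=2c$ it is the sum of the groups $A\cdot[Z_i]$ over the components $Z_i$ of codimension $c$. Resolving the $Z_i$ shows that (\ref{incl}) is an equality for $l\leq2c$.
\end{nr}

\begin{nr}\label{steenrod}
{\it The Steenrod algebra.}
Let $Q_0=\beta,Q_1,Q_2,\dots$ be the Milnor operations, so that $Q_i$ has degree $2p^i-1$. Let $P^R$, $R=(r_1,r_2,\dots)$, be the Milnor basis elements. For $p=2$ we put $P^R=\mathrm{Sq}(2r_1,2r_2,\dots)$. We write $\Delta_i$ for the $i$-th unit sequence and $P^a$ for $P^{a\Delta_1}$, and we put $P^R=0$ if $R$ has a negative entry. All these operations are stable. We need the following facts, see Milnor \cite{Mi58}, and Kraines \cite{Kr71} for (iii).
\begin{itemize}
\item[(i)] The $Q_i$ are graded derivations which anticommute and have square zero. If $x$ has degree one, then $Q_ix=(\beta x)^{p^i}$ and $Q_i\beta x=0$.
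\item[(ii)] $P^RQ_k-Q_kP^R=\sum_{i\geq1}Q_{k+i}P^{R-p^k\Delta_i}$.
\item[(iii)] For $i_1<\dots<i_n$ the operation $Q_{i_1}\cdots Q_{i_n}P^a$ has excess $n+2a$, so it annihilates all classes of degree $<n+2a$.
\item[(iv)] $P^av=v^p$ if $v$ has degree $2a$.
\end{itemize}
By (ii) we have $Q_iv=-\beta P^{\Delta_i}v$ if $i\geq1$ and $\beta v=0$. Therefore $\TT(X)$ is stable under all $Q_i$. By (i) we have, for classes $x_1,\dots,x_d$ of degree one,
\begin{equation}\label{moore}
Q_0Q_1\cdots Q_{d-1}(x_1\cdots x_d)\;=\;\pm\det\big((\beta x_i)^{p^k}\big)_{1\leq i\leq d,\;0\leq k\leq d-1}.
\end{equation}
\end{nr}

\begin{nr}\label{gysin}
{\it Push-forwards.}
Let $f\colon D\to X$ be a morphism of smooth projective varieties. The $Q_i$ annihilate Chern classes and Thom classes of complex vector bundles, since the universal examples have no cohomology in odd degrees. The Cartan formula, applied to the Thom class of the stable normal bundle of $f$, therefore gives
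$$
Q_if_*v=f_*Q_iv\qquad\text{and}\qquad P^1f_*v=f_*(P^1v+w_f\cdot v).
$$
Here $w_f$ is the reduction of an integral polynomial in the Chern classes of this bundle. In particular $Q_iw_f=0$ for all $i$.
\end{nr}

\begin{nr}\label{lef}
{\it Linear sections.}
Let $W$ be a smooth open subvariety of a projective variety $\overline W$ whose complement has codimension $>m\geq1$. A general linear section $X$ of $\overline W$ of dimension $m$ lies in $W$, and is smooth and projective. By the Lefschetz theorem for quasi-projective varieties \cite[Part II, \S1.2]{GM88} the pair $(W,X)$ is $m$-connected. Hence $H_i(X,R)\to H_i(W,R)$ is surjective for $i\leq m$ and all coefficients $R$.
\end{nr}

\section{An obstruction to strong coniveau}

\noindent
We begin with two unstable identities. Formulas of this kind appear in Tamanoi's work \cite{Ta97} on Eilenberg--MacLane spaces. An empty product of operations means the identity.

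\begin{nr}\label{power}
{\bfseries Lemma.}
{\it Let $j\geq1$, and let $u$ and $t$ be classes modulo $p$ of degree $j$ and $j+1$, respectively. Then
$$
Q_1\cdots Q_ju=(Q_0\cdots Q_{j-1}u)^p\quad\text{and}\quad
Q_2\cdots Q_jP^1t=(Q_1\cdots Q_{j-1}t)^p .
$$}
\begin{proof}
Put $s_k=(p^k-1)/(p-1)$. Let $a\in\{0,1\}$ and let $v$ have degree $j+a$. Then $q=Q_a\cdots Q_{j-1}v$ has degree $2s_j$, so $q^p=P^{s_j}q$.

We move $P^{s_j}$ to the right by means of \ref{steenrod}~(ii). At each step either $Q_i$ is kept, or it is replaced by $Q_{i+1}$ and the exponent of $P$ drops by $p^i$. If $Q_i$ is replaced and the next factor is kept, the term contains $Q_{i+1}^2=0$. Hence
$$
q^p=\sum_{k=a}^{j}Q_a\cdots Q_{k-1}\,Q_{k+1}\cdots Q_j\,P^{s_k}v .
$$
The operation in the term with index $k$ has excess $j-a+2s_k$, which is larger than $j+a$ if $k>a$. Only the term with $k=a$ remains, and $s_a=a$.
\end{proof}
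\end{nr}

\begin{nr}\label{obstr}
{\bfseries Proposition.}
{\it Let $X$ be smooth and projective, and $j,c\geq1$.
\begin{itemize}
\item[(i)] Let $\eta\in H^{j+2c}(X,\Z/p)$. If the image of $\eta$ in $H^{j+2c}(X,\Q/\Z)$ has strong coniveau $\geq c$, then $Q_1\cdots Q_j\eta\in\TT(X)$.
\item[(ii)] If $\eta\in H^{j+2c}(X,\Z/p^2)$ has strong coniveau $\geq c$, then $Q_1\cdots Q_j\bar\eta=0$.
\end{itemize}}
\begin{proof}
(i) Write the image of $\eta$ as $\sum_\nu f_{\nu*}u_\nu$ with $u_\nu\in H^j(D_\nu,\Q/\Z)$. The connecting map of $0\to\Z\to\Q\to\Q/\Z\to0$ commutes with push-forwards, and its image consists of torsion classes. Applying it and reducing modulo $p$ we get
$$
\beta\eta=\sum\nolimits_\nu f_{\nu*}t_\nu\qquad\text{with $t_\nu\in\TT(D_\nu)$ of degree $j+1$.}
$$
We apply $\Theta=Q_2\cdots Q_jP^1$ to this equation. Since $P^1\beta=Q_1+\beta P^1$, the class $\Theta\beta\eta$ is congruent to $\pm Q_1\cdots Q_j\eta$ modulo the image of $\beta$. On the other hand, by \ref{gysin} and Lemma~\ref{power},
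$$
\Theta f_{\nu*}t_\nu=f_{\nu*}\Big((Q_1\cdots Q_{j-1}t_\nu)^p+w_{f_\nu}\cdot Q_2\cdots Q_jt_\nu\Big).
$$
Both summands in the bracket lie in $\TT(D_\nu)$ by \ref{notation} and \ref{steenrod}. This proves~(i).

(ii) We have $\bar\eta=\sum_\nu f_{\nu*}\bar u_\nu$ with $u_\nu\in H^j(D_\nu,\Z/p^2)$. As $Q_0\bar u_\nu=0$, the first identity of Lemma~\ref{power} gives $Q_1\cdots Q_j\bar u_\nu=0$, and we conclude by~\ref{gysin}.
\end{proof}
\end{nr}

\section{Varieties on which the two filtrations differ}

\noindent
In \ref{base}--\ref{torsfree} we fix an integer $d\geq2$ and put
$$
e=1+p+\dots+p^{d-1}\qquad\text{and}\qquad m=2e .
$$

\begin{nr}\label{base}
{\bfseries Lemma.}
{\it There are a simply connected smooth projective variety $S$, disjoint closed subsets $Z_1,Z_2\subsetneq S$, line bundles $N_1,\dots,N_d$ on $S$, and morphisms $g_\nu\colon(\PP^m)^d\to Z_\nu$ for $\nu=1,2$, such that
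\begin{itemize}
\item[(i)] each $N_i$ is trivial on $S\setminus(Z_1\cup Z_2)$, and
\item[(ii)] $g_\nu^*N_i$ is the pull-back of $\OO(1)$ from the $i$-th factor.
\end{itemize}}
\begin{proof}
Starting with a point $Y_0$ of $\PP^{d(m+1)}$ we blow up successively subvarieties $Y_k\simeq(\PP^m)^k$, $0\leq k<d$. We keep the following property: the normal bundle of $Y_k$ has a subbundle $M^{\oplus a}$, where $M$ is a line bundle and $a=(d-k)(m+1)$.

The exceptional divisor $E_{k+1}$ over $Y_k$ then contains $Y_k\times\PP^{a-1}$, and $\OO(E_{k+1})$ restricts to $M\boxtimes\OO(-1)$ on this subvariety. Let $Y_{k+1}=Y_k\times\PP^m$ for a linear subspace $\PP^m\subseteq\PP^{a-1}$. Its normal bundle has the subbundle $\OO(1)^{\oplus(a-m-1)}$, so the process continues.

The pull-backs of $\OO(E_1),\dots,\OO(E_d)$ to $Y_d$ are given by a triangular matrix with diagonal entries $-1$, so they form a basis of $\Pic Y_d$. Hence suitable integral combinations $A_1,\dots,A_d$ of the total transforms of the $E_k$ restrict to the standard basis.

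We perform this construction over two distinct points and call the result $S$. Let $Z_1$ and $Z_2$ be the fibers over these points, $g_\nu$ the inclusions of the two copies of $Y_d$, and $A_i^{(\nu)}$ the corresponding divisors. Then the bundles $N_i=\OO(A_i^{(1)}+A_i^{(2)})$ have the required properties.
\end{proof}
\end{nr}

\begin{nr}\label{torus}
{\it A torus bundle.}
Let $W_i$ be the complement of the zero section in the line bundle $N_i\boxtimes\OO(p,-p)$ over $S\times\PP^m\times\PP^m$, and let
$$
\pi\colon\;W=W_1\times_S\dots\times_SW_d\longrightarrow S .
$$
This is a Zariski locally trivial fibration with smooth total space. The pull-back $L_i$ to $W$ of $\OO(1,-1)$ from the $i$-th pair of projective spaces satisfies
\begin{equation}\label{root}
L_i^{\otimes p}\simeq\pi^*N_i^{-1}.
\end{equation}

We claim that $W$ and the fibers of $\pi$ have projective compactifications with boundary of codimension $m+1$. Let $\Gm$ act on $\PP^{2m+1}=\PP(\C^{m+1}\oplus\C^{m+1})$ by scaling the second summand. The complement of the two fixed copies of $\PP^m$ is the $\Gm$-torsor of $\OO(1,-1)$ over $\PP^m\times\PP^m$. So the projective variety $\Pi=\PP^{2m+1}/\mu_p$ contains the $\Gm$-torsor of $\OO(p,-p)$ as an open subset with complement of codimension $m+1$, and the action of $\Gm/\mu_p\simeq\Gm$ extends to $\Pi$.

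Twisting $\Pi$ by the torsor of $N_i$ gives a compactification of $W_i$. It is projective, because $\Pi$ embeds equivariantly into the projective space of a representation of $\Gm$. The fiber product of these compactifications over $S$ proves the claim.
\end{nr}

\begin{nr}\label{odd}
{\it The pull-back of $W$ along $g_\nu$.}
By Lemma~\ref{base}~(ii) this pull-back is isomorphic to $G^d$, where $G$ is the $\Gm$-torsor of $\OO(1,p,-p)$ over $(\PP^m)^3$.

In degrees $\leq2m$ the integral cohomology of $(\PP^m)^3$ agrees with a polynomial ring. The Euler class of $G$ is a primitive linear form in this ring, so multiplication by it is injective with torsion free cokernel. By the Gysin sequence $H^*(G,\Z)$ is torsion free and concentrated in even degrees up to degree $2m$. The same then holds for the homology of $G$ in degrees $<2m$, and the K\"unneth formula gives
\begin{equation}\label{vanish}
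H_{2e-1}(G^d,\Z)=0 .
\end{equation}
Moreover $G$ is simply connected, since its Euler class is primitive. The group $\pi_1(W)$ is generated by the fundamental group of a fiber of $\pi$, which we may choose inside $G^d$. Hence $W$ is simply connected.
\end{nr}

\begin{nr}\label{symbol}
{\it A product of Kummer classes.}
Let $U_1=\pi^{-1}(S\setminus Z_2)$ and $U_2=\pi^{-1}(S\setminus Z_1)$. These open sets cover $W$ because $Z_1$ and $Z_2$ are disjoint. Put $U=U_1\cap U_2$.

By (\ref{root}) and Lemma~\ref{base}~(i) we can choose trivializations of the $L_i^{\otimes p}$ over $U$. They define classes $x_i\in H^1(U)$ with $\beta x_i=\pm\,\overline{c_1(L_i)}$. We set
$$
\theta=Q_1\cdots Q_{d-1}(x_1\cdots x_d)\;\in\;H^{2e-1}(U).
$$

Let $\Phi\subset U$ be a fiber of $\pi$. It is a $\Gm^d$-torsor over $(\PP^m)^{2d}$ whose Euler classes are divisible by $p$. By the Gysin sequence $H^*((\PP^m)^{2d})\to H^*(\Phi)$ is therefore injective. According to (\ref{moore}), the class $\beta\theta$ is up to sign the determinant $\det(y_i^{p^k})$ in $d$ independent linear forms $y_i$. This is a non zero polynomial of degree $e\leq m$, so
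\begin{equation}\label{nonzero}
\beta\theta|_\Phi\neq0 .
\end{equation}
In particular $\theta|_\Phi\notin\TT(\Phi)$, and there exists $\sigma\in H_{2e-1}(\Phi,\Z)$ with $\langle\theta,\sigma\rangle\neq0$.
\end{nr}

\begin{nr}\label{mv}
{\it The Mayer--Vietoris boundary.}
The variety $S\setminus Z_2$ is connected and contains the image of $g_1$. Transport along a path shows that the inclusion $\Phi\to U_1$ is homotopic to a map which factors through $G^d$. By (\ref{vanish}) the image of $\sigma$ in $H_{2e-1}(U_1,\Z)$ is zero. The same argument with $g_2$ shows that its image in $H_{2e-1}(U_2,\Z)$ is zero. Hence the image of $\sigma$ in $H_{2e-1}(U,\Z)$ is the Mayer--Vietoris boundary of some $\gamma\in H_{2e}(W,\Z)$.

Let $\partial\colon H^*(U)\to H^{*+1}(W)$ be the Mayer--Vietoris coboundary, and define
$$
\eta=\partial(x_1\cdots x_d)\;\in\;H^{d+1}(W).
$$
This class vanishes on the dense open subset $U_1$. Since stable operations commute with $\partial$ up to sign, we have
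$$
\langle Q_1\cdots Q_{d-1}\eta,\gamma\rangle=\pm\langle\partial\theta,\gamma\rangle=\pm\langle\theta,\sigma\rangle\neq0 .
$$

Let now $X\subset W$ be a general linear section of dimension $m=2e$, as in \ref{lef}. It is simply connected, it meets $U_1$, and $\gamma$ lifts to $H_{2e}(X,\Z)$. Restricting $\eta$ to $X$ we obtain the following result.
\end{nr}

\begin{nr}\label{key}
{\bfseries Proposition.}
{\it There are a simply connected smooth projective variety $X$ of dimension $2e$ and a class $\eta\in N^1H^{d+1}(X,\Z/p)$ with $Q_1\cdots Q_{d-1}\eta\notin\TT(X)$.}
\end{nr}

\begin{nr}\label{torsfree}
{\it Integral classes.}
For torsion free coefficients the fiber $\Phi$ already suffices. The resulting examples are of the type considered in \cite{BO21}. Let $X\subset\Phi$ be a general linear section of dimension $m$, and let $\eta\in H^{d+1}(X,\Z)$ be the integral Bockstein of $x_1\cdots x_d$.

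On a dense open subset of $X$ where the $L_i$ are trivial, each $x_i$ is the Kummer class of a unit and hence the reduction of an integral class. So $\eta$ vanishes there. Together with (\ref{nonzero}) and \ref{lef} this gives
$$
\eta\in N^1H^{d+1}(X,\Z)\qquad\text{and}\qquad Q_1\cdots Q_{d-1}\bar\eta=\pm\beta\theta|_X\neq0 .
$$
\end{nr}

\begin{nr}\label{blowup}
{\it Raising the coniveau.}
Let $X$ be smooth and projective, $\eta\in N^1H^{j+2}(X,R)$ with $R=\Z$ or $\Z/p$, and $c\geq2$. As in \cite{BO21} we use a blow-up. Embed $X$ with codimension $r\geq c$ into a projective space, and let $X'$ be the blow-up of this space along $X$. Let $\iota\colon E\to X'$ be the exceptional divisor, $\rho\colon E\to X$ the projection, and $h=c_1(\OO(-E)|_E)$. We put
$$
\eta'=\iota_*(h^{c-2}\cdot\rho^*\eta)\;\in\;H^{j+2c}(X',R).
$$
The class $\rho^*\eta$ is supported on a divisor of $E$, and $h^{c-2}$ is represented by a cycle which meets this divisor properly. Hence $\eta'$ has coniveau $\geq c$.

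The map $\Psi(v)=-\rho_*(h^{r-c}\cdot\iota^*v)$ from the cohomology of $X'$ to that of $X$ commutes with the $Q_i$ and takes $\TT(X')$ into $\TT(X)$. By the self-intersection formula
$$
\Psi(\eta')=\rho_*(h^{r-1}\cdot\rho^*\eta)=\eta .
$$
Thus if $Q_1\cdots Q_j\bar\eta$ is non zero, then so is $Q_1\cdots Q_j\bar\eta'$. If the former is not in $\TT(X)$, then the latter is not in $\TT(X')$.
\end{nr}

\begin{nr}\label{main}
{\bfseries Theorem.}
{\it Let $A$ be an abelian group which contains an element of prime order $p$, and let $c\geq1$ and $l\geq2c+1$. Then there is a simply connected smooth projective complex variety $X$ with
$$
\tN^cH^l(X,A)\;\neq\;N^cH^l(X,A).
$$
For $c=1$ it can be chosen of dimension $2(p^{l-1}-1)/(p-1)$, and for $c\geq2$ it can be chosen rational.}
\begin{proof}
Put $j=l-2c$ and $d=j+1$. Proposition~\ref{key}, followed by \ref{blowup} if $c\geq2$, gives a variety $X$ of the stated kind and a class $\eta\in N^cH^l(X,\Z/p)$ with $Q_1\cdots Q_j\eta\notin\TT(X)$.

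Choose an embedding $\Z/p\to A$. The image of $\eta$ in $H^l(X,A)$ has coniveau $\geq c$. Since $\Q/\Z$ is injective, the standard embedding $\Z/p\to\Q/\Z$ extends to $A$. If the image of $\eta$ in $H^l(X,A)$ had strong coniveau $\geq c$, then so would its image in $H^l(X,\Q/\Z)$. This contradicts Proposition~\ref{obstr}~(i).
\end{proof}
\end{nr}

\begin{nr}\label{class}
{\bfseries Corollary.}
{\it Let $A$ be an abelian group, $c\geq1$ and $l\geq0$. The equality $\tN^cH^l(X,A)=N^cH^l(X,A)$ holds for all smooth projective complex varieties $X$ if and only if $l\leq2c$ or $A$ is a $\Q$-vector space.}
\begin{proof}
For $l\leq2c$ see \ref{filtr}. For $A=\Q$ the equality is Deligne's theorem, and it extends to $\Q$-vector spaces because both filtrations commute with direct sums of coefficients.

Assume that $l\geq2c+1$ and that $A$ is not a $\Q$-vector space. By Theorem~\ref{main} we may assume that $A$ is torsion free. Then there are a prime $p$ and an element $a\in A\setminus pA$. The class of $a$ in $A/p^2A$ has order $p^2$. As $\Z/p^2$ is self-injective, there is a homomorphism $A\to\Z/p^2$ which sends $a$ to $1$.

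By \ref{torsfree} and \ref{blowup} there are $X$ and $\eta\in N^cH^l(X,\Z)$ with $Q_1\cdots Q_{l-2c}\,\bar\eta\neq0$. The class $a\cdot\eta\in N^cH^l(X,A)$ does not have strong coniveau $\geq c$, by Proposition~\ref{obstr}~(ii).
\end{proof}
\end{nr}

\section{A $K$-theoretic obstruction in degree three}

\begin{nr}\label{cycle}
{\it The Bloch--Ogus complex.}
Let $Y$ be a smooth variety over a field $K\supseteq\C$, and $n\geq2$. In this section cohomology is \'etale cohomology. By Bloch and Ogus \cite{BlOg74} and the Merkurjev--Suslin theorem \cite{MS82}, the group $N^1H^3(Y,\Z/n)$ is the middle homology of the complex
$$
K_2(K(Y))/n\longrightarrow\bigoplus_{y\in Y^{(1)}}K(y)^\times/n\longrightarrow\bigoplus_{y\in Y^{(2)}}\Z/n ,
$$
where $Y^{(i)}$ is the set of points of codimension $i$. This identification is compatible with proper push-forward and with localization.

A class is represented by a family of functions $(g_y)$ with $\sum\operatorname{div}(g_y)=nZ$ for some cycle $Z$. Sending it to $[Z]$ defines a homomorphism
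$$
\lambda_Y\colon\;N^1H^3(Y,\Z/n)\longrightarrow\CH^2(Y),
$$
whose kernel is the image of $H^1(Y,\mathcal K_2)$.

The next lemma uses that a torsion line bundle gives a torsion class in $K_0$, cf.\ \cite[Lem.~2.2]{GKMS}.
\end{nr}

\begin{nr}\label{klemma}
{\bfseries Lemma.}
{\it Let $X\to B$ be a surjective morphism of smooth projective complex varieties whose generic fiber $Y$ has torsion free $K_0(Y)$. Then $\lambda_Y(\xi|_Y)=0$ for all $\xi\in\tN^1H^3(X,\Z/n)$.}
\begin{proof}
We may assume $\xi=f_*\chi$, where $\dim D=\dim X-1$ and $\chi\in H^1(D,\Z/n)$. The class $\chi$ is given by a function $g$ on $D$ with $\operatorname{div}(g)=nZ$, and $\lambda_X(\xi)=f_*[Z]$.

The line bundle $L=\OO(Z)$ has finite order. Since $[L]-1$ is nilpotent in $K_0(D)$, it vanishes in $K_0(D)\otimes\Q$. So $\kappa=f_*([L]-1)$ is a torsion element of $K_0(X)$, and $\kappa|_Y=0$.

On the other hand $\kappa$ lies in the term $F^2$ of the filtration by codimension of support, and its class modulo $F^3$ is the image of $f_*[Z]$. The map $\CH^2(Y)\to F^2K_0(Y)/F^3K_0(Y)$ is injective, with left inverse $-c_2$, see \cite[Ex.~15.3.6]{Fu98}. Hence $f_*[Z]$ restricts to zero in $\CH^2(Y)$.
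\end{proof}
\end{nr}

\begin{nr}\label{quadric}
{\it A quadric bundle.}
Let $B=E_1\times E_2\times E_3$ be a product of elliptic curves whose $j$-invariants are algebraically independent over $\Q$, and put $K=\C(B)$. Choose non zero classes $x_i\in H^1(E_i,\Z/2)$, and let $a_i\in K^\times$ represent their restrictions to $K$. By a theorem of Gabber \cite[Appendix]{CT02} the symbol $(a_1)\cup(a_2)\cup(a_3)$ is not zero in $H^3(K,\Z/2)$.

The $x_i$ define an \'etale cover $\widetilde B\to B$ with group $V=(\Z/2)^3$. Let $\chi_1,\chi_2,\chi_3$ be the corresponding characters of $V$. We let $V$ act on the quadric $Q\subset\PP^4$ with equation $z_0^2+\dots+z_4^2=0$ through the characters $1,\chi_1,\chi_2,\chi_1\chi_2,\chi_3$. Then $X=(Q\times\widetilde B)/V$ is a smooth projective sixfold over $B$. Let $\xi\in H^3(X,\Z/2)$ be the pull-back of $x_1x_2x_3$.

The generic fiber $Y$ of $X\to B$ is the quadric of the form $\langle1,a_1,a_2,a_1a_2,a_3\rangle$. This is a subform of the Pfister form $\langle\!\langle a_1,a_2,a_3\rangle\!\rangle$, so the symbol vanishes over $K(Y)$. In other words, $\xi$ has coniveau $\geq1$.

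Suppose that $\xi$ has strong coniveau $\geq1$. The group $K_0(Y)$ is torsion free by Swan \cite{Sw85}. By Lemma~\ref{klemma} and \ref{cycle} the class $\xi|_Y$ then comes from $H^1(Y,\mathcal K_2)$. For a smooth projective quadric of dimension $\geq3$ this group is $K^\times\cdot h$, where $h$ is the hyperplane class, see Merkurjev \cite{Me95}. Therefore
$$
(a_1)\cup(a_2)\cup(a_3)=(b)\cup h\qquad\text{in }H^3(Y,\Z/2)
$$
for some $b\in K^\times$.

Over a separable closure of $K$ the quadric has trivial $H^1$, and its $H^2$ is generated by $h$. As $h$ is defined over $K$, the Hochschild--Serre spectral sequence shows that $H^3(K,\Z/2)\oplus H^1(K,\Z/2)\cdot h$ injects into $H^3(Y,\Z/2)$. So the symbol is zero in $H^3(K,\Z/2)$, a contradiction.

Finally, the $x_i$ lift to integral classes. Hence so does $\xi$, and $Q_i\xi=0$ for all $i$ by \ref{steenrod}~(i). This gives the following result.
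\end{nr}

\begin{nr}
{\bfseries Theorem.}
{\it The class $\xi\in H^3(X,\Z/2)$ of \ref{quadric} has coniveau $\geq1$ but not strong coniveau $\geq1$. It is the reduction of an integral class and is annihilated by all Milnor operations, so it is not detected by Proposition~\ref{obstr}.}
\end{nr}

\end{document}
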